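\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, enumerate}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\DeclareMathOperator{\car}{char}

\begin{document}
\title[On Gromov's Garden of Eden question]{On the failure of the Garden of Eden theorem for algebraic cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an amenable group and let $V$ be an algebraic variety over an algebraically closed field $K$. Gromov asked in 1999 whether a pre-injective algebraic cellular automaton $V^G \to V^G$ must be surjective. We show that the answer is negative for every $K$ as soon as $G$ has an element of infinite order. Over the complex numbers, $V$ can be a disjoint union of two affine lines or of two elliptic curves. If $K$ has positive characteristic or is countable, $V$ can be an affine space. For algebraic group cellular automata, we prove that the implication holds exactly when $K$ has characteristic zero or is algebraic over a finite field.
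\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Notation}
Throughout, $K$ is an algebraically closed field. We call $K$ \emph{locally finite} if it is algebraic over a finite field. Varieties and algebraic groups are nonempty, reduced and of finite type over $K$. They may be reducible, and we do not distinguish them from their sets of $K$-points. We write $\A^d$ for the affine space, $\Ga$ for the additive group, and $V^0$ for the identity component of an algebraic group $V$. For $\Sigma \subset A^G$ and $E \subset G$, we put $\Sigma_E \coloneqq \{x\vert_E \colon x \in \Sigma\}$.
\par
The purpose of this paper is to answer a question of Gromov on the Garden of Eden theorem for alphabets that are algebraic varieties. We first recall the terms in which it is posed.
\par
A group $G$ acts on the set $A^G$ of \emph{configurations} over an alphabet $A$ by $(gx)(h) \coloneqq x(g^{-1}h)$. Density and closedness in $A^G$ refer to the \emph{prodiscrete topology}, the product of the discrete topologies. A \emph{cellular automaton} is a map $\tau \colon A^G \to A^G$ of the form
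\begin{equation}
\label{e:ca}
\tau(x)(g) = \mu\big((g^{-1}x)\vert_M\big),
\end{equation}
where the \emph{memory set} $M \subset G$ is finite and $\mu \colon A^M \to A$. We always arrange that $1_G \in M$. The automaton is \emph{algebraic} if $A$ is a variety and $\mu$ is a morphism. It is an \emph{algebraic group cellular automaton} if $\mu$ is a homomorphism of algebraic groups. One says that $\tau$ is \emph{pre-injective} if two distinct configurations which agree outside a finite set never have the same image.
\par
The following half of the Garden of Eden theorem is due to Myhill \cite{myhill} for $G=\Z^d$ and to Ceccherini-Silberstein, Mach\`i and Scarabotti in general.

\begin{theorem}[cf.~\cite{cms}]
\label{t:finite}
Let $G$ be an amenable group and let $A$ be a finite set. Then every pre-injective cellular automaton $A^G \to A^G$ is surjective.
\end{theorem}

Amenability is necessary here \cite{bartholdi}. At the end of his paper on symbolic algebraic varieties, Gromov asked \cite[8.J]{gromov}:
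\begin{quote}
Does the Garden of Eden theorem generalize to the proalgebraic category? First, one asks if pre-injective $\implies$ surjective, while the reverse implication needs further modification of definitions.
\end{quote}
The implication in question is known as the \emph{Myhill property}. For algebraic cellular automata over amenable groups, it would contain both Theorem~\ref{t:finite} and the Ax--Grothendieck theorem. It holds for linear automata \cite{csc-linear} and for algebraic group cellular automata with connected alphabet \cite{phung-sofic}. For local rules that need not be homomorphisms, the best result known to us is that of Ceccherini-Silberstein, Coornaert and Phung.

\begin{theorem}[cf.~{\cite[Theorem~1.1]{ccp}}]
\label{t:complete}
Let $G$ be an amenable group and let $V$ be an irreducible complete variety. Then every pre-injective algebraic cellular automaton $V^G \to V^G$ is surjective.
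\end{theorem}

The general case is recorded as open in the introduction of \cite{phung-sofic}. Our main result settles it in the negative, already for $G=\Z$.

\begin{theorem}
\label{t:main}
Let $G$ be a group with an element of infinite order. In each of the following cases, there is an algebraic cellular automaton $\tau \colon V^G \to V^G$ which is pre-injective and not surjective:
\begin{enumerate}[\rm (i)]
\item $K$ is not locally finite and $V$ is a disjoint union of two affine lines;
\item $K$ is not locally finite and $V$ is a disjoint union of two copies of a suitable elliptic curve;
\item $K$ is not locally finite, $\car K>0$, and $V = \A^4$;
\item $K$ is countable and $V = \A^3$.
\end{enumerate}
In {\rm (i)--(iii)}, some letter of $V$ occurs in no configuration of $\tau(V^G)$. In {\rm (iv)}, the image of $\tau$ is dense and not closed.
\end{theorem}

Every algebraically closed field falls under (i) or (iv). By (ii) and (iii), neither irreducibility nor completeness can be removed from Theorem~\ref{t:complete}. Over $\C$, the automaton in (i) has the alphabet $\{0,1\} \times \C$ and the rule
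\begin{equation}
\label{e:complex}
\tau(b,w)(n) = \big(0,\; w(n+1) - 2w(n) - b(n)\big), \qquad n \in \Z.
\end{equation}
We do not decide the restricted question in which $K$ is uncountable of characteristic zero and $V$ is required to be irreducible.
\par
Our second result determines the fields over which the Myhill property holds for all algebraic group alphabets.

\begin{theorem}
\label{t:groups}
For an algebraically closed field $K$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $K$ has characteristic zero or is locally finite;
\item for every amenable group $G$ and every algebraic group $V$ over $K$, all pre-injective algebraic group cellular automata $V^G \to V^G$ are surjective;
\item the statement in {\rm (b)} holds for $G = \Z$.
\end{enumerate}
\end{theorem}

Statement (b) is asserted in \cite{phung-dual} with no restriction on the characteristic. Example~\ref{ex:group} shows that this assertion needs to be corrected. The argument there passes through the pre-injectivity of the automaton induced on $V/V^0$, which fails in our example. For this reason we give a full proof of (a)$\implies$(b).
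\par
Surjectivity means that the image is both dense and closed. These two properties turn out to hold in general over disjoint classes of fields.

\begin{corollary}
\label{c:fields}
Let $K$ be an algebraically closed field.
\begin{enumerate}[\rm (i)]
\item All pre-injective algebraic cellular automata over $K$ and over amenable groups have dense image if and only if $K$ is locally finite.
\item All algebraic cellular automata whose alphabet is an affine variety over $K$ have closed image if and only if $K$ is uncountable.
\end{enumerate}
\end{corollary}

In (ii), the sufficiency is due to Gromov \cite{gromov}; see \cite[Theorem~1.1]{csc-algebraic}. A non-closed image over the real numbers is also given in \cite{csc-algebraic}. On the side of the group $G$, we obtain the following.

\begin{corollary}
\label{c:universe}
Let $G$ be an elementary amenable group, for instance a polycyclic-by-finite group, and let $K$ be any algebraically closed field. Then all pre-injective algebraic cellular automata over $G$ and $K$ are surjective if and only if $G$ is locally finite.
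\end{corollary}

We use a closed image theorem from Phung's work on algebraic group subshifts \cite{phung-shifts}, which extends results of Kitchens and Schmidt \cite{ks}. Its guiding idea is that the stabilization of descending chains of algebraic subgroups, and of their cosets, can take the place of compactness. The proof of Theorem~\ref{t:finite} has two steps: a count shows that the image is dense, and compactness shows that it is closed. Phung's substitute for compactness provides the second step in Theorem~\ref{t:groups}, whereas in Theorem~\ref{t:main}(iv) the corresponding chains do not stabilize. To defeat the first step, we use the subshift $w(n+1)=\lambda w(n)$, which also appears in \cite[Section~10.4]{phung-shifts} as a group subshift whose periodic points are not dense. When driven by a sequence of digits, this recurrence keeps all of them in a single coordinate. An automaton can therefore erase one digit at each site and remain pre-injective.
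\par
Section~\ref{s:prelim} collects three known lemmata. In Section~\ref{s:register}, we give a criterion for pre-injectivity (Proposition~\ref{p:register}) and deduce Theorem~\ref{t:main}(i)--(iii). Section~\ref{s:countable} treats countable fields. Theorem~\ref{t:groups} is proved in Section~\ref{s:groups}, and the two corollaries in Section~\ref{s:applications}.

\section{Preliminaries}
\label{s:prelim}

When the alphabet is a group, the \emph{support} of a configuration is the set of sites where it is not the neutral element. If $\tau$ is an algebraic group cellular automaton with memory set $M$ and $x$ is supported in $F$, then $\tau(x)$ is supported in $FM^{-1}$.

\subsection{Restriction to a subgroup}
Let $\tau \colon A^G \to A^G$ be given by \eqref{e:ca}, with $A \neq \varnothing$, and let $H$ be a subgroup of $G$ containing $M$. The same map $\mu$ defines a cellular automaton $\tau_H \colon A^H \to A^H$.

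\begin{lemma}
\label{l:restriction}
The automaton $\tau$ is pre-injective (resp.\ is surjective, resp.\ has dense image) if and only if $\tau_H$ is pre-injective (resp.\ is surjective, resp.\ has dense image). The same letters occur in the images of $\tau$ and $\tau_H$.
\end{lemma}

\begin{proof}
Choose a set $R$ of representatives for the left cosets of $H$. The homeomorphism $A^G \to (A^H)^R$, $x \mapsto ((g^{-1}x)\vert_H)_{g \in R}$, carries $\tau$ to the product of copies of $\tau_H$ indexed by $R$. All the assertions follow.
\end{proof}

\subsection{Packings in amenable groups}
We use amenability only through Theorem~\ref{t:finite} and the following lemma.

\begin{lemma}
\label{l:packing}
Let $G$ be an amenable group, let $E \subset S$ be finite subsets of $G$ with $1_G \in E$, and let $\kappa \geq 0$. Then there are finite sets $J \subset F \subset G$ such that the sets $gE$, $g \in J$, are pairwise disjoint and
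\[
|J| > \kappa \, (|FS| - |F|).
\]
\end{lemma}

\begin{proof}
F\o lner's criterion gives a nonempty finite set $F$ such that $\kappa(|FS|-|F|) < |F|/|E|^2$. Let $J \subset F$ be maximal such that the sets $gE$, $g \in J$, are pairwise disjoint. Then $F \subset JEE^{-1}$, so $|J| \geq |F|/|E|^2$.
\end{proof}

\subsection{Inverse limits of cosets}
The next lemma is a special case of the closed image theorem \cite[Theorem~4.4]{phung-shifts}; see also \cite{phung-sofic}. We recall the argument for comparison with Section~\ref{s:countable}.

\begin{lemma}
\label{l:closed}
An algebraic group cellular automaton $\tau \colon V^G \to V^G$ with dense image is surjective.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:restriction}, we may assume that $G$ is generated by $M$. Then $G$ is the union of an increasing sequence of finite sets $E_n$. Fix $z \in V^G$. Let $X_n$ be the fiber over $z\vert_{E_n}$ of the homomorphism $V^{E_nM} \to V^{E_n}$ induced by $\tau$. It is nonempty by density, so it is a coset of an algebraic subgroup.
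\par
For $m \geq n$, the image of $X_m$ in $X_n$ under restriction is again such a coset, hence Zariski closed. These images decrease with $m$, so they stabilize at a nonempty set $X'_n$. Computing $X'_n$ and $X'_{n+1}$ with the same large $m$, we see that $X'_{n+1} \to X'_n$ is onto. We can thus choose compatible elements $x_n \in X'_n$, and together they form a preimage of $z$.
\end{proof}

\section{Pre-injective automata with a missing letter}
\label{s:register}

\subsection{A criterion for pre-injectivity}

\begin{definition}
Let $W$ be a commutative algebraic group, written additively, and let $\alpha$ be an endomorphism of $W$. A subset $D \subset W$ containing $0$ is \emph{$\alpha$-free} if, for all $m \geq 0$ and $d_0, \dots, d_m \in D$, the relation $\sum_{j=0}^m \alpha^j(d_j) = 0$ forces $d_0 = \dots = d_m = 0$.
\end{definition}

\begin{lemma}
\label{l:free}
The set $D$ is $\alpha$-free in each of the following cases:
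\begin{enumerate}[\rm (i)]
\item $\alpha$ is multiplication by $2$ and $D = \{0, P, -P\}$, where $P \in W$ has infinite order;
\item $\car K = p > 0$, $W = \Ga$, $D = \F_p$, and $\alpha$ is multiplication by an element $\lambda \in K$ which is transcendental over $\F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), write $d_j = e_j P$ with $e_j \in \{0,1,-1\}$. The relation gives $\sum_j e_j 2^j = 0$ in $\Z$. Since $2^k > \sum_{j<k} 2^j$, there can be no largest index $k$ with $e_k \neq 0$. In (ii), the relation says that $\lambda$ is a root of $\sum_j d_j X^j \in \F_p[X]$, so this polynomial is zero.
\end{proof}

\begin{proposition}
\label{p:register}
Let $D \subset W$ be $\alpha$-free. Let $Y$ be a variety and let $h \colon Y \to Y$ and $\varphi \colon Y \to W$ be morphisms such that
\begin{equation}
\label{e:separate}
h(y) = h(y') \text{ and } y \neq y' \quad \implies \quad \varphi(y) - \varphi(y') \in D \setminus \{0\}.
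\end{equation}
Put $V \coloneqq Y \times W$. Then the algebraic cellular automaton $\tau \colon V^\Z \to V^\Z$ given by
\begin{equation}
\label{e:register}
\tau(y,w)(n) \coloneqq \Big(h(y(n)),\; w(n+1) - \alpha(w(n)) - \varphi(y(n))\Big)
\end{equation}
is pre-injective, and its image is contained in $(h(Y) \times W)^\Z$.
\end{proposition}

\begin{proof}
The last assertion is clear. Let $(y,w)$ and $(y',w')$ have the same image and agree at all $n \leq a$ and all $n > b$, where $a < b$. Put
\[
\delta(n) \coloneqq w(n) - w'(n), \qquad d(n) \coloneqq \varphi(y(n)) - \varphi(y'(n)).
\]
The first coordinate of \eqref{e:register} gives $h(y(n)) = h(y'(n))$, so $d(n) \in D$ for all $n$. The second coordinate gives
\begin{equation}
\label{e:recurrence}
\delta(n+1) = \alpha(\delta(n)) + d(n).
\end{equation}
Since $\delta(a) = 0$ and $\delta(b+1) = 0$, iterating \eqref{e:recurrence} yields
\[
0 = \delta(b+1) = \sum_{n=a}^{b} \alpha^{b-n}(d(n)).
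\]
As $D$ is $\alpha$-free, $d(n) = 0$ for $a \leq n \leq b$. Hence $y = y'$ by \eqref{e:separate}. Finally, \eqref{e:recurrence} and $\delta(a) = 0$ show that $w = w'$.
\end{proof}

\subsection{The case of disconnected alphabets}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm (i)} and {\rm (ii)}]
By Lemma~\ref{l:restriction} applied to an infinite cyclic subgroup, we may take $G = \Z$. We first choose $W$, $\alpha$, and a nonzero point $P \in W$ such that $D \coloneqq \{0,P,-P\}$ is $\alpha$-free.
\par
For (i), let $W = \Ga$ and $P = 1$. If $\car K = 0$, we use Lemma~\ref{l:free}(i). If $\car K = p > 0$, then $K$ contains an element transcendental over $\F_p$, and we use Lemma~\ref{l:free}(ii).
\par
For (ii), we use Lemma~\ref{l:free}(i) with an elliptic curve $W$ and a point $P$ of infinite order. If $\car K = 0$, take the curve $y^2 = x^3 - 2$ and $P = (3,5)$. The abscissa of $2P$ is $129/100$, so $P$ has infinite order by the Nagell--Lutz theorem. If $\car K = p$, take a curve in Weierstrass form over $\overline{\F}_p \subset K$. All its torsion points are defined over $\overline{\F}_p$, so any point $P$ with transcendental abscissa has infinite order.
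\par
Now let $Y = \{0,1\}$, let $h$ be the constant map $0$, and let $\varphi(0) = 0$ and $\varphi(1) = P$. Condition \eqref{e:separate} holds. By Proposition~\ref{p:register}, the automaton \eqref{e:register} is pre-injective, and no letter of $\{1\} \times W$ occurs in its image.
\end{proof}

\begin{remark}
The automaton \eqref{e:complex} has integer coefficients, but its reduction modulo an odd prime $p$ is never pre-injective. Indeed, choose $k \geq 1$ with $2^k \equiv 1 \pmod p$. Let $b$ and $b'$ be the indicator functions of $\{0\}$ and $\{k\}$. Let $w(n) = 2^{n-1}$ for $1 \leq n \leq k$ and $w(n)=0$ otherwise. Then $(b,w)$ and $(b',0)$ have the same image modulo $p$. This explains why reduction to finite fields, which proves the Ax--Grothendieck theorem, does not apply to Gromov's question.
\end{remark}

In positive characteristic, the digits form a group and the local rule can be made a homomorphism.

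\begin{example}
\label{ex:group}
Let $\car K = p > 0$ and let $\lambda \in K$ be transcendental over $\F_p$. Consider the algebraic group $V = \F_p \times \Ga$ and the algebraic group cellular automaton $\tau \colon V^\Z \to V^\Z$ defined by
\[
\tau(b,w)(n) \coloneqq \big(0,\; w(n+1) - \lambda w(n) - b(n)\big).
\]
It is pre-injective by Lemma~\ref{l:free}(ii) and Proposition~\ref{p:register}. It is not surjective, since it induces the zero automaton on $(V/V^0)^\Z$.
\par
The kernel $\Sigma$ of $\tau$ is an algebraic group subshift of finite type in the sense of \cite{phung-shifts}. The group $\{x(0) \colon x \in \Sigma,\ x(n) = 0 \text{ for } n<0\}$, on which the proof of the finiteness theorem in \cite[Section~7]{phung-shifts} is built, equals $\F_p \times \{0\}$. Accordingly, $\Sigma_{\{1,\dots,n\}}$ has $p^n$ components. With a finite alphabet, such growth would force a nonzero finitely supported element by the pigeonhole principle, whereas $\Sigma$ contains none.
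\end{example}

\subsection{The case of affine spaces in positive characteristic}

To obtain an irreducible alphabet, we take the digits to be the sheets of an Artin--Schreier covering. The formulas below come from an open embedding of $\A^3$ into the product of a line with the Danielewski surface $tu = s^p - s$.

\begin{lemma}
\label{l:artin-schreier}
Let $\car K = p > 0$. There are morphisms $h = (h_1,h_2,h_3) \colon \A^3 \to \A^3$ and $\varphi \colon \A^3 \to \A^1$ such that:
\begin{enumerate}[\rm (i)]
\item $\varphi^p - \varphi = h_1 h_2$;
\item the map $(h,\varphi) \colon \A^3 \to \A^4$ is injective;
\item the image of $h$ does not meet the line $\A^1 \times \{(1,1)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t,v,r$ be the coordinates on $\A^3$. Put $s \coloneqq tv$ and $u \coloneqq v(s^{p-1} - 1)$, so that $tu = s^p - s$. Define
\[
\varphi \coloneqq s + ur, \qquad h \coloneqq \big(t + u^{p-1}r^p - r,\;\; u,\;\; \varphi - r\big).
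\]
Then
\[
\varphi^p - \varphi = (s^p - s) + u^p r^p - ur = u\,(t + u^{p-1}r^p - r) = h_1h_2,
\]
which is (i). From the values of $h$ and $\varphi$ at a point, we recover in turn
\[
u = h_2, \qquad r = \varphi - h_3, \qquad s = \varphi - ur, \qquad t = h_1 - u^{p-1}r^p + r.
\]
If $t \neq 0$, then $v = s/t$. If $t = 0$, then $s = 0$ and $v = -u$. This proves (ii).
\par
Suppose that $h_2 = h_3 = 1$ at some point. Then $u = 1$, and $1 = h_3 = s + (u-1)r = s$. But $s=1$ gives $u = v(s^{p-1}-1) = 0$. This contradiction proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm (iii)}]
Again we may take $G = \Z$. Let $W = \Ga$, $D = \F_p$ and $\alpha$ be as in Lemma~\ref{l:free}(ii). Let $Y = \A^3$, and let $h$ and $\varphi$ be as in Lemma~\ref{l:artin-schreier}. Suppose that $h(y) = h(y')$ with $y \neq y'$, and put $d = \varphi(y) - \varphi(y')$. Part (i) of that lemma gives $d^p = d$, and part (ii) gives $d \neq 0$. Thus \eqref{e:separate} holds, and Proposition~\ref{p:register} yields a pre-injective automaton with alphabet $\A^3 \times \A^1 = \A^4$. By part (iii), the letter $(0,1,1,0)$ does not occur in its image.
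\end{proof}

\section{Countable fields and the closed image property}
\label{s:countable}

In this section, we show that Lemma~\ref{l:closed} fails for polynomial local rules when $K$ is countable. For $o \in K^2$ and $c \in K$, consider the map and the line
\[
f_{o,c} \colon K^2 \to K^2, \quad (a,b) \mapsto o + (a + cab,\; ab), \qquad \ell_{o,c} \coloneqq o + K(c,1).
\]
The equation $f_{o,c}(a,b) = o + (u,v)$ is equivalent to $a = u - cv$ and $ab = v$. We deduce:
\begin{enumerate}[\rm (P)]
\item a point outside $\ell_{o,c}$ has exactly one preimage under $f_{o,c}$, and a point of $\ell_{o,c} \setminus \{o\}$ has none.
\end{enumerate}
In particular, $f_{o,c}$ is dominant.

\begin{lemma}
\label{l:empty-limit}
Suppose that $K$ is countable. Then there exist $o_n \in K^2$ and $c_n \in K$, $n \geq 0$, such that no sequence $(z_n)_{n \geq 0}$ in $K^2$ satisfies $z_n = f_{o_n,c_n}(z_{n+1})$ for all $n \geq 0$.
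\end{lemma}

\begin{proof}
Since $K$ is countable, there is a sequence $(m_n, p_n)_{n \geq 0}$ which runs through all of $\Z_{\geq 0} \times K^2$ and satisfies $m_n \leq n$ for all $n$. We define $o_n$ and $c_n$ by induction. Write $f_n \coloneqq f_{o_n,c_n}$ and $f_{k,n} \coloneqq f_k \circ \dots \circ f_{n-1}$ for integers $0 \leq k \leq n$, where $f_{n,n}$ is the identity.
\par
Suppose that $f_0, \dots, f_{n-1}$ have been defined, and set
\[
Q_n \coloneqq \{ q \in K^2 \colon f_{m_n,n}(q) = p_n \text{ and } f_{k,n}(q) \neq o_k \text{ for } m_n \leq k < n \}.
\]
For $q \in Q_n$ and $m_n \leq k < n$, property (P) shows that $f_{k+1,n}(q)$ is the only preimage of $f_{k,n}(q)$ under $f_k$. Hence $q$ is determined by $p_n$, and we can choose $q_n \in K^2$ with $Q_n \subset \{q_n\}$.
\par
The maps $f_{k,n}$ are dominant, so their fibers are proper Zariski closed subsets of the plane. We can therefore choose $o_n$ with second coordinate different from that of $q_n$ and such that
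\begin{equation}
\label{e:centres}
f_{k,n}(o_n) \neq o_k \quad \text{for all } 0 \leq k < n.
\end{equation}
There is then a unique $c_n \in K$ with $q_n \in \ell_{o_n,c_n} \setminus \{o_n\}$. By (P),
\begin{equation}
\label{e:kill}
Q_n \cap f_n(K^2) = \varnothing.
\end{equation}
This completes the induction.
\par
Suppose now that $z_n = f_n(z_{n+1})$ for all $n \geq 0$, so that $z_k = f_{k,n}(z_n)$ for $k \leq n$. By \eqref{e:centres}, the equality $z_n = o_n$ holds for at most one $n$. Fix $m$ such that $z_k \neq o_k$ for all $k \geq m$, and choose $n$ with $(m_n,p_n) = (m,z_m)$. Then $z_n \in Q_n$. Since $z_n = f_n(z_{n+1})$, this contradicts \eqref{e:kill}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm (iv)}]
By Lemma~\ref{l:restriction}, it suffices to find a pre-injective, non-surjective automaton over $\Z$ with dense image. Put $\psi_c(a,b) \coloneqq (a+cab, ab)$, write $\A^3 = K^2 \times K$, and define
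\[
\tau(z,c)(n) \coloneqq \big(z(n) - \psi_{c(n)}(z(n+1)),\; c(n)\big).
\]
Thus $\tau(z,c) = (o,c)$ if and only if
\begin{equation}
\label{e:backward}
z(n) = f_{o(n),c(n)}(z(n+1)) \quad \text{for all } n \in \Z.
\end{equation}
By \eqref{e:backward}, two preimages of $(o,c)$ that agree for all large $n$ are equal, so $\tau$ is pre-injective. On any finite interval, \eqref{e:backward} can be solved from right to left, so the image is dense. Finally, a configuration with $(o(n),c(n)) = (o_n,c_n)$ for all $n \geq 0$, where $o_n$ and $c_n$ are as in Lemma~\ref{l:empty-limit}, has no preimage.
\end{proof}

\section{The Myhill property for algebraic group alphabets}
\label{s:groups}

This section is devoted to Theorem~\ref{t:groups}. The implication (b)$\implies$(c) is trivial, and (c)$\implies$(a) follows from Example~\ref{ex:group}. The implication (a)$\implies$(b) is the content of Proposition~\ref{p:locally-finite} and Theorem~\ref{t:char-zero} below. Throughout the section, $G$ is an amenable group.

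\subsection{The case of locally finite fields}

\begin{proposition}
\label{p:locally-finite}
Suppose that $K$ is locally finite. Then every pre-injective algebraic cellular automaton $\tau \colon V^G \to V^G$ has dense image. If $\tau$ is an algebraic group cellular automaton, it is surjective.
\end{proposition}

\begin{proof}
Let $E \subset G$ be a nonempty finite set and let $z \in V^E$. There is a finite subfield $k \subset K$ over which $V$, the local rule, and all the letters of $z$ are defined. The set $V(k)$ is finite, and $\tau$ restricts to a pre-injective cellular automaton of $V(k)^G$. This restriction is surjective by Theorem~\ref{t:finite}, so $z \in \tau(V^G)_E$. The last assertion follows from Lemma~\ref{l:closed}.
\end{proof}

\subsection{The case of connected groups}

The following result holds in every characteristic and is due to Phung \cite{phung-sofic}. We include the short proof.

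\begin{lemma}
\label{l:connected}
Let $V$ be a connected algebraic group. Then every pre-injective algebraic group cellular automaton $\tau \colon V^G \to V^G$ is surjective.
\end{lemma}

\begin{proof}
Let $\Sigma = \tau(V^G)$ and $d = \dim V$. For finite $E \subset G$, the set $\Sigma_E$ is the image of a homomorphism $V^{EM} \to V^E$, hence an algebraic subgroup. Suppose that $\tau$ is not surjective. By Lemma~\ref{l:closed}, we have $\Sigma_E \neq V^E$ for some finite $E$, which we may enlarge to contain $M^{-1}$. As $V^E$ is irreducible, $\dim \Sigma_E \leq d|E| - 1$.
\par
Take $J \subset F$ from Lemma~\ref{l:packing} with $S = E$ and $\kappa = d$. The sets $gE$, $g \in J$, are disjoint subsets of $FE$, and $\Sigma$ is $G$-invariant. Hence
\[
\dim \Sigma_{FE} \leq d|FE| - |J| < d|F|.
\]
On the other hand, $\tau$ is injective on the configurations supported in $F$, and their images are supported in $FE$. This gives an injective homomorphism $V^F \to \Sigma_{FE}$, a contradiction.
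\end{proof}

\subsection{The case of characteristic zero}

In Example~\ref{ex:group}, the identity component contains infinitely many elements of order $p$. We first show that the Myhill property holds when the torsion of the identity component is suitably finite. We then reduce to that case by passing to the normalizer of a maximal torus. Assume from now on in this section that $\car K = 0$.

\begin{lemma}
\label{l:torsion-lift}
Every connected component of an algebraic group $N$ contains an element of finite order.
\end{lemma}

\begin{proof}
Let $v \in N$ and let $B$ be the Zariski closure of the subgroup generated by $v$. It is commutative, and $v^k \in B^0$ for some $k \geq 1$. The $k$-th power map of $B^0$ is a homomorphism with invertible differential, so it is onto. Choose $a \in B^0 \subset N^0$ with $a^k = v^k$. Then $va^{-1}$ has finite order and lies in $vN^0$.
\end{proof}

\begin{lemma}
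\label{l:count}
Let $N$ be an algebraic group such that, for every $n \geq 1$, the set $\{a \in N^0 \colon a^n = 1\}$ is a finite subgroup. Then every pre-injective algebraic group cellular automaton $\tau \colon N^G \to N^G$ is surjective.
\end{lemma}

\begin{proof}
Put $C = N^0$. The local rule $\mu$ maps $C^M$ into $C$. Hence $\tau$ induces a cellular automaton $\bar\tau$ of $(N/C)^G$, and $\tau(C^G) = C^G$ by Lemma~\ref{l:connected}. It is thus enough to show that $\bar\tau$ is surjective. By Theorem~\ref{t:finite}, it is enough to show that $\bar\tau$ is pre-injective.
\par
Suppose that it is not. Then the kernel of $\bar\tau$ contains a nontrivial element $\bar x$ supported in a finite set $E \ni 1_G$. By Lemma~\ref{l:torsion-lift}, we can lift $\bar x$ to a configuration $x \in N^G$ supported in $E$ and satisfying $x^n = 1$ for some $n \geq 1$. Consider the finite group $A \coloneqq \{a \in C \colon a^n = 1\}$. Since $\tau$ is a homomorphism preserving $C^G$ and $\tau(x) \in C^G$, we have
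\begin{equation}
\label{e:torsion}
\tau(A^G) \subset A^G \quad \text{and} \quad \tau(x) \in A^G.
\end{equation}
\par
Take $J \subset F$ from Lemma~\ref{l:packing} with $S = EM^{-1}$ and $\kappa = \log_2 |A|$. For $I \subset J$, put $x_I \coloneqq \prod_{g \in I} gx$; the factors have disjoint supports. Consider the configurations $x_I a$, where $I \subset J$ and $a \in A^G$ is supported in $F$. The class of $x_I a$ modulo $C^G$ determines $I$, because $\bar x$ is nontrivial. We thus have $2^{|J|}|A|^{|F|}$ distinct configurations, all supported in $FE$. By \eqref{e:torsion}, their images lie in $A^G$, and these images are supported in $FS$. As $\tau$ is pre-injective,
\[
2^{|J|}\,|A|^{|F|} \leq |A|^{|FS|}.
\]
This contradicts the choice of $J$ and $F$.
\end{proof}

We need the following standard facts (see \cite{brion} for the first and \cite[Sections~10--11]{borel} for the second).
\begin{enumerate}[\rm (S1)]
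\item A connected algebraic group $C$ has a largest connected linear algebraic subgroup $C_{\mathrm{aff}}$, and $C = C_{\mathrm{aff}}\, Z(C)$, where $Z(C)$ is the center (Chevalley, Rosenlicht).
\item The maximal tori of a connected linear algebraic group $L$ are conjugate. If a maximal torus $T$ is normal in $L$, then $L = T \times U$ with $U$ unipotent.
\end{enumerate}
Every torus of an algebraic group $V$ lies in $(V^0)_{\mathrm{aff}}$. Hence the maximal tori of $V$ are conjugate under $V^0$.

\begin{lemma}
\label{l:normalizer}
Let $T$ be a maximal torus of an algebraic group $V$ and let $N$ be its normalizer in $V$. Then $V = V^0 N$, and $N$ satisfies the hypothesis of Lemma~\ref{l:count}.
\end{lemma}

\begin{proof}
For $v \in V$, there is $a \in V^0$ with $vTv^{-1} = aTa^{-1}$, and then $a^{-1}v \in N$. This proves the first assertion.
\par
Put $C = N^0$. The torus $T$ is maximal and normal in $C_{\mathrm{aff}}$, so $C_{\mathrm{aff}} = T \times U$ by (S2). It follows from (S1) that $T \subset Z(C)$ and that $C/Z(C)$ is a quotient of $U$. Thus $C/Z(C)$ is unipotent, hence torsion-free since $\car K = 0$. Therefore $\{a \in C \colon a^n = 1\}$ is the kernel of the $n$-th power map of the commutative algebraic group $Z(C)$. This map has invertible differential, so its kernel is a finite subgroup.
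\end{proof}

\begin{theorem}
\label{t:char-zero}
Let $V$ be an algebraic group over an algebraically closed field of characteristic zero. Then every pre-injective algebraic group cellular automaton $\tau \colon V^G \to V^G$ is surjective.
\end{theorem}

\begin{proof}
Let $T$ and $N$ be as in Lemma~\ref{l:normalizer}. The group $\mu(T^M)$ is a torus, so it is conjugate to a subgroup of $T$. Composing $\mu$ with an inner automorphism of $V$ affects neither pre-injectivity nor surjectivity. We may thus assume that $\mu(T^M) \subset T$.
\par
Then $\tau$ restricts to a pre-injective automaton of $T^G$, which is surjective by Lemma~\ref{l:connected}. In particular, $\mu(T^M) = T$. Since $N^M$ normalizes $T^M$, its image under $\mu$ normalizes $T$. Hence $\mu(N^M) \subset N$, and $\tau$ restricts to a pre-injective automaton of $N^G$. By Lemmata~\ref{l:count} and~\ref{l:normalizer}, we get $\tau(N^G) = N^G$.
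\par
Lemma~\ref{l:connected} also gives $\tau((V^0)^G) = (V^0)^G$. The image of $\tau$ is a subgroup, so it contains $(V^0)^G N^G = V^G$.
\end{proof}

This completes the proof of Theorem~\ref{t:groups}.

\section{Dependence on the field and on the group}
\label{s:applications}

\begin{proof}[Proof of Corollary~\ref{c:fields}]
Assertion (i) follows from Proposition~\ref{p:locally-finite} and Theorem~\ref{t:main}(i), since an image which omits a letter is not dense. For (ii), \cite[Theorem~1.1]{csc-algebraic} states that over an uncountable algebraically closed field, every algebraic cellular automaton with affine alphabet has closed image. The converse is Theorem~\ref{t:main}(iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:universe}]
Suppose that $G$ is locally finite and that $\tau$ is pre-injective. The subgroup $H$ generated by a memory set is finite. By Lemma~\ref{l:restriction}, $\tau_H$ is an injective endomorphism of the variety $V^H$. It is surjective by the Ax--Grothendieck theorem \cite{ax}, and hence so is $\tau$.
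\par
Conversely, every elementary amenable torsion group is locally finite \cite{chou}. So if $G$ is not locally finite, it has an element of infinite order, and case (i) or (iv) of Theorem~\ref{t:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ax}
J.~Ax, \emph{Injective endomorphisms of varieties and schemes}, Pacific J. Math. 31 (1969), 1--7.

\bibitem{bartholdi}
L.~Bartholdi, \emph{Amenability of groups is characterized by Myhill's theorem}, with an appendix by D.~Kielak, J. Eur. Math. Soc. 21 (2019), 3191--3197.

\bibitem{borel}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{brion}
M.~Brion, \emph{Some structure theorems for algebraic groups}, in Algebraic groups: structure and actions, Proc. Sympos. Pure Math. 94, Amer. Math. Soc., 2017, 53--126.

\bibitem{csc-linear}
T.~Ceccherini-Silberstein and M.~Coornaert, \emph{The Garden of Eden theorem for linear cellular automata}, Ergodic Theory Dynam. Systems 26 (2006), 53--68.

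\bibitem{csc-algebraic}
T.~Ceccherini-Silberstein and M.~Coornaert, \emph{On algebraic cellular automata}, J. Lond. Math. Soc. 84 (2011), 541--558; arXiv:1011.4759.

\bibitem{ccp}
T.~Ceccherini-Silberstein, M.~Coornaert, and X.~K. Phung, \emph{On the Garden of Eden theorem for endomorphisms of symbolic algebraic varieties}, Pacific J. Math. 306 (2020), 31--66; arXiv:1803.08906.

\bibitem{cms}
T.~Ceccherini-Silberstein, A.~Mach\`i, and F.~Scarabotti, \emph{Amenable groups and cellular automata}, Ann. Inst. Fourier 49 (1999), 673--685.

\bibitem{chou}
C.~Chou, \emph{Elementary amenable groups}, Illinois J. Math. 24 (1980), 396--407.

\bibitem{gromov}
M.~Gromov, \emph{Endomorphisms of symbolic algebraic varieties}, J. Eur. Math. Soc. 1 (1999), 109--197.

\bibitem{ks}
B.~Kitchens and K.~Schmidt, \emph{Automorphisms of compact groups}, Ergodic Theory Dynam. Systems 9 (1989), 691--735.

\bibitem{myhill}
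J.~Myhill, \emph{The converse of Moore's Garden-of-Eden theorem}, Proc. Amer. Math. Soc. 14 (1963), 685--686.

\bibitem{phung-sofic}
X.~K. Phung, \emph{On sofic groups, Kaplansky's conjectures, and endomorphisms of pro-algebraic groups}, J. Algebra 562 (2020), 537--586; arXiv:1804.06631.

\bibitem{phung-shifts}
X.~K. Phung, \emph{On dynamical finiteness properties of algebraic group shifts}, arXiv preprint, October 2020.

\bibitem{phung-dual}
X.~K. Phung, \emph{Symbolic group varieties and dual surjunctivity}, Groups Geom. Dyn. 18 (2024), 213--234; arXiv:2111.02588.

\end{thebibliography}

\end{document}
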